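\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\begin{center}
{\LARGE Linearized Boltzmann Collision Operator:\\[2pt]
A Short Proof of Compactness for Discrete\\[4pt]
Internal Energies and Mixtures}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:}{\small \ The linearized Boltzmann collision operator
differs from multiplication by the collision frequency by an operator $K$,
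which is known to be compact for polyatomic gases with finitely many internal
energy levels and for mixtures. A short proof of this fact is given, in which
the integral kernel of $K$ is never computed. In center of mass variables, one
elementary formula for integrals over spheres shows that $Kh$ is locally
bounded and has small tails, uniformly over the unit ball of $L^{2}$.
Dominated convergence then gives compactness. The argument is the same for all
masses and energy gaps, and needs only the bound
$\sigma \leq C(1+|\bg|^{-2})$ on the cross sections, where $\bg$ is the
relative velocity. Self-adjointness of the linearized operator and, for hard
sphere models, its Fredholm property are also derived.}

\section{Introduction\label{S1}}

Linearizing the Boltzmann collision operator at a Maxwellian gives an operator
$\mathcal{L}=\Lambda -K$, where $\Lambda $ is multiplication by the collision
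frequency. Much of the linear theory rests on compactness of $K$. For a single
monatomic species with angular cut-off this goes back to Grad \cite{Gr-63}, see
also \cite{Dr-75,Glassey,LS-10}, and for monatomic mixtures to Boudin, Grec,
Pavi\'{c}, and Salvarani \cite{BGPS-13}. Bernhoff \cite{Be-23} proved
compactness for a polyatomic species with a discrete internal energy variable,
gave a second proof for monatomic mixtures, and later extended the method to
polyatomic mixtures \cite{Be-24}. Related work includes a geometric variant of
Grad's proof \cite{BBS-23} and a Hilbert-Schmidt estimate for a continuous
internal energy variable \cite{BST-24}. A survey is given in \cite{BBCG-24}.

The proofs in \cite{Be-23,Be-24}, which are the closest to the present work,
first bring the gain terms of $K$ to kernel form. One type of kernel is an
integral over a plane. It is bounded pointwise, and the three conditions of a
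compactness criterion from \cite{Dr-75,Glassey} are then verified. Unequal
masses produce a second type of kernel, which calls for another change of
variables and for an inequality between kinetic energies, originating in
\cite{BGPS-13}, that degenerates when the masses coincide.

None of these steps is needed below. The operator is kept in its original
variables, and two observations are used. First, the post-collisional
velocities range over spheres, and the mean of a Gaussian over any sphere of
radius $\rho $ is $O(\rho ^{-2})$. This controls large velocities. Second, for
fixed relative speed, a post-collisional velocity is the given velocity plus
two vectors that range independently over two spheres, and such a sum has a
square integrable density. This controls bounded velocities. Masses and
internal energies affect the radii of the spheres, but not the argument, so
Theorems 1 and 3 of \cite{Be-23} are obtained together.

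The ingredients are classical. The separation of bounded and large velocities,
and the decay rate $(1+|\bx|)^{-1}$, are already in Grad's work. The symmetries
of the collision measure are used as in \cite{Be-23}, and the passage to an
$L^{2}$-bound is Schur's test. The formula for integrals over spheres is a form
of Archimedes' theorem on spherical zones, and the resulting convolution of two
surface measures is familiar from Fourier restriction theory, see e.g.
\cite{Fo-15}. The contribution here is the observation that these facts can
replace the analysis of the kernels.

Section \ref{S2} describes the model, and Section \ref{S3} states the results.
Compactness is proved in Section \ref{S4.1} and the bounds on the collision
frequency in Section \ref{S4.2}.

\section{Model\label{S2}}

In this section the two models of \cite{Be-23}, cf. also \cite{GS-99,Be-24},
are put in a common notation, and their standard symmetries are recalled.

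A molecule is in one of $r$ states. A state $i\in \{1,...,r\}$ specifies a
species, an internal energy $I_{i}\geq 0$, and a weight $\varphi _{i}>0$. The
mass $m_{i}>0$ depends only on the species. With one species this is the
polyatomic model of \cite{Be-23}. With one state per species, $I_{i}=0$, and
$\varphi _{i}=1$, it is the monatomic mixture. The underlying real Hilbert space
is $\hh=(L^{2}(d\bx))^{r}$, with norm $\Vert \cdot \Vert $ and inner product
\begin{equation*}
(f,h)=\sum_{i=1}^{r}\int_{\RR^{3}}f_{i}h_{i}\,d\bx .
\end{equation*}
The notation $(f,h)$ is also used for arbitrary nonnegative $f$ and $h$. All
functions are taken to be Borel measurable, and $|h|$ and $h^{2}$ are understood
componentwise. Constants $C>0$ depend only on the model and may change from line
to line.

\subsection{Collision operator\label{S2.1}}

Let $\Omega $ be the set of quadruples $(i,j,k,l)$ such that $k$ has the species
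of $i$, and $l$ the species of $j$. For each of them put, suppressing the
indices,
\begin{equation*}
a=\frac{m_{j}}{m_{i}+m_{j}},\qquad b=1-a,\qquad
\Delta =2\,\frac{m_{i}+m_{j}}{m_{i}m_{j}}\,(I_{k}+I_{l}-I_{i}-I_{j}).
\end{equation*}
The collisions $(\bx,i),(\bx_{\ast },j)\rightarrow
(\bx^{\prime },k),(\bx_{\ast }^{\prime },l)$ that conserve momentum and total
energy are given by
\begin{equation}
\begin{gathered}
\bx=\bG+a\bg,\quad \bx_{\ast }=\bG-b\bg,\quad
\bx^{\prime }=\bG+a\bg^{\prime },\quad
\bx_{\ast }^{\prime }=\bG-b\bg^{\prime }, \\
\bg=R\bn,\quad \bg^{\prime }=R^{\prime }\bo,\quad
R^{\prime }=\sqrt{R^{2}-\Delta },\quad \bn,\bo\in \Sp .
\end{gathered}
\label{vel}
\end{equation}
Here $\bG$ is the velocity of the center of mass, $\bg=\bx-\bx_{\ast }$, and
$R=|\bg|$. Integrals over collisions are always restricted to $R>0$,
$R^{2}>\Delta $, and for given $i$ the sign $\sum_{j,k,l}$ means summation over
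$(i,j,k,l)\in \Omega $. Write $f_{j\ast }=f_{j}(\bx_{\ast })$,
$f_{k}^{\prime }=f_{k}(\bx^{\prime })$, and
$f_{l\ast }^{\prime }=f_{l}(\bx_{\ast }^{\prime })$. The collision operator is
\begin{equation*}
Q_{i}(f,f)=\sum_{j,k,l}\int_{\RR^{3}\times \Sp}R\,\sigma _{ij}^{kl}
\left( \frac{\varphi _{i}\varphi _{j}}{\varphi _{k}\varphi _{l}}
f_{k}^{\prime }f_{l\ast }^{\prime }-f_{i}f_{j\ast }\right)
d\bx_{\ast }\,d\bo .
\end{equation*}
This is the form taken by the operators in
\cite[Sects. 2.1.1 and 2.2.1]{Be-23} once the delta functions in the transition
probabilities are integrated out. The cross sections
$\sigma _{ij}^{kl}=\sigma _{ij}^{kl}(R,\cos \theta )\geq 0$, where
$\cos \theta =\bn\cdot \bo$, obey
\begin{equation}
\varphi _{i}\varphi _{j}R^{2}\sigma _{ij}^{kl}(R,\cos \theta )
=\varphi _{k}\varphi _{l}R^{\prime 2}\sigma _{kl}^{ij}(R^{\prime },\cos \theta ),
\qquad \sigma _{ij}^{kl}=\sigma _{ji}^{lk}.  \label{mr}
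\end{equation}
Strict positivity and the further symmetries for identical molecules, which are
assumed in \cite{Be-23}, will not be used.

Equip the set of all collisions with the measure
\begin{equation*}
dA=B\,d\bx\,d\bx_{\ast }\,d\bo ,\qquad
B=\left( \frac{\varphi _{i}\varphi _{j}}{\varphi _{k}\varphi _{l}}\right)
^{1/2}R\,\sigma _{ij}^{kl},
\end{equation*}
where integration with respect to $dA$ includes summation over $\Omega $.

\begin{lemma}
\label{L1}The measure $dA$ is preserved by the reversal
$(\bx,i,\bx_{\ast },j)\leftrightarrow (\bx^{\prime },k,\bx_{\ast }^{\prime },l)$
and by the exchange
$(\bx,i,\bx^{\prime },k)\leftrightarrow (\bx_{\ast },j,\bx_{\ast }^{\prime },l)$.
\end{lemma}

\begin{proof}
Since $d\bx\,d\bx_{\ast }=d\bG\,d\bg$, we have
$dA=(RB)\,d\bG\,(R\,dR)\,d\bn\,d\bo$. Both maps fix $\bG$ and $\cos \theta $,
and by (\ref{mr}) they fix $RB$. The reversal swaps $(R,\bn)$ and
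$(R^{\prime },\bo)$, and $R\,dR=R^{\prime }dR^{\prime }$. The exchange fixes $R$
and changes the signs of $\bn$ and $\bo$.
\end{proof}

\subsection{Linearized collision operator\label{S2.2}}

Let $M_{i}=\kappa _{i}\varphi _{i}e^{-m_{i}|\bx|^{2}/2-I_{i}}$, where
$\kappa _{i}>0$ depends only on the species. Conservation of energy gives
\begin{equation}
\frac{M_{i}M_{j\ast }}{\varphi _{i}\varphi _{j}}
=\frac{M_{k}^{\prime }M_{l\ast }^{\prime }}{\varphi _{k}\varphi _{l}}.
\label{MM}
\end{equation}
For $f=M+M^{1/2}h$, the part of $-M^{-1/2}Q(f,f)$ that is linear in $h$ is
therefore $\mathcal{L}h=\Lambda h-Kh$, where $(\Lambda h)_{i}=\nu _{i}h_{i}$ and
\begin{align}
\nu _{i}& =\sum_{j,k,l}\int_{\RR^{3}\times \Sp}R\,\sigma _{ij}^{kl}M_{j\ast }
\,d\bx_{\ast }\,d\bo ,  \label{nu} \\
K_{i}h& =\sum_{j,k,l}\int_{\RR^{3}\times \Sp}B\Big(
\sqrt{M_{j\ast }M_{l\ast }^{\prime }}\,h_{k}^{\prime }
+\sqrt{M_{j\ast }M_{k}^{\prime }}\,h_{l\ast }^{\prime }  \notag \\
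& \hspace{4.6cm}-\sqrt{M_{k}^{\prime }M_{l\ast }^{\prime }}\,h_{j\ast }\Big)
\,d\bx_{\ast }\,d\bo .  \label{K}
\end{align}
Define $T=(T_{1},...,T_{r})$ by (\ref{K}) with the minus sign changed to a plus
sign. Then $|K_{i}h|\leq T_{i}|h|$.

\begin{lemma}
\label{L2}If $f,h\geq 0$, then $(Th,f)=(h,Tf)$. If $(T|h|,|f|)<\infty $, then
$(Kh,f)=(h,Kf)$.
\end{lemma}

\begin{proof}
Both $(Th,f)$ and $(Kh,f)$ are signed sums of the integrals of
\begin{equation*}
\sqrt{M_{j\ast }M_{l\ast }^{\prime }}\,h_{k}^{\prime }f_{i},\qquad
\sqrt{M_{j\ast }M_{k}^{\prime }}\,h_{l\ast }^{\prime }f_{i},\qquad
\sqrt{M_{k}^{\prime }M_{l\ast }^{\prime }}\,h_{j\ast }f_{i}
\end{equation*}
with respect to $dA$. By Lemma \ref{L1} each integral is symmetric in $f$ and
$h$: use the reversal for the first, the exchange for the third, and their
composition for the second.
\end{proof}

\section{Main Results\label{S3}}

This section states the compactness theorem, the bounds on the collision
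frequency, and their usual consequences, cf. \cite[Sect. 3]{Be-23}. Besides
(\ref{mr}), the only assumption needed for compactness is
\begin{equation}
0\leq \sigma _{ij}^{kl}(R,\cos \theta )\leq C\left( 1+\frac{1}{R^{2}}\right)
\quad \text{for }R^{2}>\Delta \text{ and }(i,j,k,l)\in \Omega .  \label{hyp}
\end{equation}

\begin{theorem}
\label{T1}Under assumption (\ref{hyp}), formula (\ref{K}) defines a compact
self-adjoint operator $K$ on $\hh$.
\end{theorem}

The proof is given in Section \ref{S4.1}.

\begin{remark}
Theorem \ref{T1} contains Theorems 1 and 3 of \cite{Be-23}. Their respective
hypotheses are that, for some $0<\gamma <1$,
\begin{equation*}
\sigma \leq \frac{C}{R^{2}}\left( \Psi +\Psi ^{\gamma /2}\right)
\text{ with }\Psi =RR^{\prime },\qquad \text{and}\qquad
\sigma \leq C\left( 1+R^{\gamma -2}\right) .
\end{equation*}
Each implies (\ref{hyp}), even for $\gamma =0$, because
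$\Psi ^{\gamma /2}\leq 1+\Psi $, $\Psi \leq R^{2}+|\Delta |$, and
$R^{\gamma -2}\leq 1+R^{-2}$.
\end{remark}

\begin{corollary}
\label{C1}Under assumption (\ref{hyp}), $\mathcal{L}$ is self-adjoint and
nonnegative on the dense domain $D(\Lambda )=\{h\in \hh:\Lambda h\in \hh\}$.
\end{corollary}

\begin{proof}
The functions $\nu _{i}$ are finite by (\ref{hyp}), so $\Lambda $ is
self-adjoint. Subtracting the bounded self-adjoint operator $K$ preserves this
property and the domain. With $H_{i}=M_{i}^{-1/2}h_{i}$, relation (\ref{MM}) and
Lemma \ref{L1} give
\begin{equation*}
(\mathcal{L}h,h)=\frac{1}{4}\int
\sqrt{M_{i}M_{j\ast }M_{k}^{\prime }M_{l\ast }^{\prime }}
\left( H_{i}+H_{j\ast }-H_{k}^{\prime }-H_{l\ast }^{\prime }\right) ^{2}dA\geq 0
\end{equation*}
for $h\in D(\Lambda )$.
\end{proof}

The hard sphere models of \cite{Be-23}, both for polyatomic molecules and for
mixtures, satisfy
\begin{equation}
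C_{-}\frac{R^{\prime }}{R}\leq \sigma _{ij}^{kl}\leq C_{+}\frac{R^{\prime }}{R}
\quad \text{for }R^{2}>\Delta \text{ and }(i,j,k,l)\in \Omega ,  \label{hs}
\end{equation}
with constants $C_{\pm }>0$. Since $R^{\prime }/R\leq 1+|\Delta |/R^{2}$, this
implies (\ref{hyp}).

\begin{theorem}
\label{T2}\cite{BGPS-13,Be-23,Be-24} Under assumption (\ref{hs}), there are
constants $\nu _{\pm }>0$ such that
$\nu _{-}(1+|\bx|)\leq \nu _{i}(\bx)\leq \nu _{+}(1+|\bx|)$ for all $i$ and
$\bx$.
\end{theorem}

The proof is given in Section \ref{S4.2}.

\begin{corollary}
\label{C2}Under assumption (\ref{hs}), $\mathcal{L}$ is a Fredholm operator. Its
domain is $(L^{2}((1+|\bx|)^{2}d\bx))^{r}$, and the domain of its quadratic form
is $(L^{2}((1+|\bx|)d\bx))^{r}$. There is a number $\lambda \in (0,1)$ such
that, in the sense of quadratic forms,
$(h,\mathcal{L}h)\geq \lambda (h,\Lambda h)$ for all
$h\perp \ker \mathcal{L}$ in the latter space.
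\end{corollary}

\begin{proof}
As $K$ is bounded, the two domains are those of $\Lambda $, which are given by
Theorem \ref{T2}. That theorem also shows that $\Lambda $ has a bounded inverse.
Hence $\mathcal{L}=(\mathrm{Id}-K\Lambda ^{-1})\Lambda $ is Fredholm, since
$K\Lambda ^{-1}$ is compact. A nonnegative self-adjoint operator with closed
range is bounded below by some $\nu _{0}>0$ on the orthogonal complement of its
kernel. For $h$ as stated, it follows that
$(h,\Lambda h)=(h,\mathcal{L}h)+(h,Kh)\leq
(1+\Vert K\Vert /\nu _{0})(h,\mathcal{L}h)$.
\end{proof}

\section{Compactness and Bounds on the Collision Frequency\label{S4}}

It remains to prove Theorems \ref{T1} and \ref{T2}. The only geometric input is
the formula
\begin{equation}
\int_{\Sp}F(|\bp+\rho \bo|)\,d\bo
=\frac{2\pi }{|\bp|\rho }\int_{||\bp|-\rho |}^{|\bp|+\rho }F(t)\,t\,dt
\qquad (F\geq 0,\ \bp\neq \mathbf{0},\ \rho >0).  \label{arch}
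\end{equation}
To verify it, let $s$ be the cosine of the angle between $\bp$ and $\bo$.
Integration over the azimuth turns $d\bo$ into $2\pi \,ds$, and
$t^{2}=|\bp|^{2}+\rho ^{2}+2|\bp|\rho s$ gives $t\,dt=|\bp|\rho \,ds$.

\begin{lemma}
\label{L3}Fix $c>0$. For all $\bp\in \RR^{3}$, $\rho ,\rho ^{\prime }>0$, and
$u\in L^{2}(\RR^{3})$,
\begin{align}
\int_{\Sp}e^{-c|\bp+\rho \bo|^{2}}d\bo & \leq \frac{C}{1+\rho ^{2}},
\label{one} \\
\int_{\Sp\times \Sp}|u(\bp+\rho \bn+\rho ^{\prime }\bo)|\,d\bn\,d\bo
& \leq \frac{C}{\rho \sqrt{\rho ^{\prime }}}\,\Vert u\Vert _{L^{2}},
\label{two}
\end{align}
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
The integral in (\ref{one}) is at most $4\pi $. If $|\bp|\geq \rho /2$, it is at
most $2\pi /(c\rho ^{2})$ by (\ref{arch}). If $|\bp|<\rho /2$, the integrand is
at most $e^{-c\rho ^{2}/4}\leq 4/(c\rho ^{2})$. This proves (\ref{one}).

In (\ref{two}), translate $u$ so that $\bp=\mathbf{0}$. The integral is then
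unchanged when $u$ is composed with a rotation. Averaging over all rotations, we
may replace $|u|$ by $F(|\cdot |)$, where $F(t)$ is the mean of $|u|$ over the
sphere of radius $t$ about the origin. By Jensen's inequality,
$4\pi \int_{0}^{\infty }F^{2}t^{2}dt\leq \Vert u\Vert _{L^{2}}^{2}$. By
(\ref{arch}) and the Cauchy-Schwarz inequality, the integral is
\begin{equation*}
\frac{8\pi ^{2}}{\rho \rho ^{\prime }}
\int_{|\rho -\rho ^{\prime }|}^{\rho +\rho ^{\prime }}F(t)\,t\,dt
\leq \frac{8\pi ^{2}}{\rho \rho ^{\prime }}\sqrt{2\rho ^{\prime }}
\left( \int_{0}^{\infty }F^{2}t^{2}dt\right) ^{1/2},
\end{equation*}
which proves (\ref{two}).
\end{proof}

\subsection{Compactness\label{S4.1}}

Theorem \ref{T1} follows from two bounds on $T$, one for each inequality in
Lemma \ref{L3}.

\medskip
\begin{proof}
Put $E(\bx)=e^{-c|\bx|^{2}}$ with $c=\min_{i}m_{i}/8$, so that $M_{i}^{1/2}$ and
$M_{i}^{1/4}$ are at most $CE$. Each of the three square roots in (\ref{K}) is
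then at most $CE_{\ast }(E^{\prime }+E_{\ast }^{\prime })$. For the last one,
note that by (\ref{MM}) it is a constant multiple of
$(M_{i}M_{j\ast }M_{k}^{\prime }M_{l\ast }^{\prime })^{1/4}$. Thus, by
(\ref{hyp}),
\begin{equation}
T_{i}|h|\leq C\sum_{j,k,l}\int \frac{1+R^{2}}{R}\,
E_{\ast }(E^{\prime }+E_{\ast }^{\prime })
\left( |h_{k}^{\prime }|+|h_{l\ast }^{\prime }|+|h_{j\ast }|\right)
d\bx_{\ast }\,d\bo .  \label{dom}
\end{equation}

\textbf{I. Large velocities.} For fixed $\bx$ and $\bx_{\ast }$, the velocities
$\bx^{\prime }$ and $\bx_{\ast }^{\prime }$ range over spheres of radii
$aR^{\prime }$ and $bR^{\prime }$ about $\bG$. Since
$1+R^{2}\leq (1+|\Delta |)(1+R^{\prime 2})$, inequality (\ref{one}) gives
\begin{equation*}
\int_{\Sp}(E^{\prime }+E_{\ast }^{\prime })\,d\bo\leq \frac{C}{1+R^{2}}.
\end{equation*}
Take $h=\mathbf{1}=(1,...,1)$ in (\ref{dom}), and then use (\ref{arch}) with
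$F(t)=1/t$:
\begin{equation}
T_{i}\mathbf{1}(\bx)\leq C\int_{\RR^{3}}
\frac{E(\bx_{\ast })}{|\bx-\bx_{\ast }|}\,d\bx_{\ast }
=4\pi C\int_{0}^{\infty }\frac{\rho ^{2}e^{-c\rho ^{2}}}{\max (|\bx|,\rho )}
\,d\rho \leq \frac{C}{1+|\bx|}.  \label{T1b}
\end{equation}
The Cauchy-Schwarz inequality gives
$(T_{i}|h|)^{2}\leq T_{i}\mathbf{1}\cdot T_{i}(h^{2})$. Hence, by (\ref{T1b})
and Lemma \ref{L2}, every $h\in \hh$ satisfies
\begin{equation}
\sum_{i=1}^{r}\int_{\RR^{3}}(1+|\bx|)(T_{i}|h|)^{2}d\bx
\leq C(T(h^{2}),\mathbf{1})=C(h^{2},T\mathbf{1})\leq C\Vert h\Vert ^{2}.
\label{tail}
\end{equation}
In particular, $T$ and $K$ are bounded on $\hh$, and $K$ is self-adjoint by
Lemma \ref{L2}.

\textbf{II. Bounded velocities.} We claim that for each $N>0$ there is a
constant $C_{N}$ such that
\begin{equation}
T_{i}|h|(\bx)\leq C_{N}\Vert h\Vert \quad \text{for all }|\bx|\leq N
\text{ and }h\in \hh .  \label{loc}
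\end{equation}
For such $\bx$ we have $|\bx_{\ast }|^{2}\geq R^{2}/2-N^{2}$. With
$w(R)=(1+R^{2})e^{-cR^{2}/2}$, the bound (\ref{dom}) therefore yields
\begin{equation*}
T_{i}|h|(\bx)\leq C_{N}\sum_{j,k,l}\int \frac{w(R)}{R}
\left( |h_{k}^{\prime }|+|h_{l\ast }^{\prime }|+|h_{j\ast }|\right)
d\bg\,d\bo .
\end{equation*}
The integral containing $h_{j\ast }=h_{j}(\bx-\bg)$ is at most
$C\Vert h\Vert $, because $w(R)/R$ belongs to $L^{2}(d\bg)$. For the other two,
write $d\bg=R^{2}dR\,d\bn$ and note that, by (\ref{vel}),
\begin{equation*}
\bx^{\prime }=\bx-aR\bn+aR^{\prime }\bo ,\qquad
\bx_{\ast }^{\prime }=\bx-aR\bn-bR^{\prime }\bo .
\end{equation*}
The signs of $\bn$ and $\bo$ do not affect integrals over $\Sp\times \Sp$. So
(\ref{two}) applies for each fixed $R$ and bounds these two integrals by
\begin{equation*}
C\Vert h\Vert \int \frac{w(R)}{R}\,\frac{R^{2}\,dR}{R\sqrt{R^{\prime }}}
=C\Vert h\Vert \int_{R>0,\ R^{2}>\Delta }
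\frac{w(R)\,dR}{(R^{2}-\Delta )^{1/4}}.
\end{equation*}
The last integral is finite for every real $\Delta $, since its singularity, if
any, has order at most $1/2$. This proves (\ref{loc}). In particular, for every
fixed $\bx$, the map $h\mapsto K_{i}h(\bx)$ is a well-defined bounded linear
functional on $\hh$.

\textbf{III. Conclusion.} Let $h^{(n)}\rightarrow 0$ weakly in $\hh$, with
$\Vert h^{(n)}\Vert \leq 1$. By step II, the functions $K_{i}h^{(n)}$ tend to
zero at every point and are bounded by $C_{N}$ on the ball $|\bx|\leq N$. By
dominated convergence they tend to zero in $L^{2}$ of that ball. Applying
(\ref{tail}) outside the ball, we find
\begin{equation*}
\limsup_{n\rightarrow \infty }\Vert Kh^{(n)}\Vert ^{2}\leq \frac{C}{1+N}
\end{equation*}
for every $N$. Thus $K$ maps weakly null sequences to sequences that tend to
zero in norm, which on a Hilbert space means that $K$ is compact.
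\end{proof}

\subsection{Bounds on the collision frequency\label{S4.2}}

Theorem \ref{T2} can be read off from (\ref{nu}).

\medskip
\begin{proof}
By (\ref{hs}),
$R\,\sigma _{ij}^{kl}\leq C_{+}R^{\prime }\leq C(1+|\bx|+|\bx_{\ast }|)$, which
gives the upper bound. For the lower bound keep only the term $j=k=l=i$, in
which $R^{\prime }=R$. The function $M_{i}$ is even, and
$|\bx-\bx_{\ast }|+|\bx+\bx_{\ast }|\geq |\bx|+|\bx_{\ast }|$. Therefore
\begin{equation*}
\nu _{i}\geq 4\pi C_{-}\int_{\RR^{3}}|\bx-\bx_{\ast }|M_{i\ast }\,d\bx_{\ast }
\geq 2\pi C_{-}\int_{\RR^{3}}(|\bx|+|\bx_{\ast }|)M_{i\ast }\,d\bx_{\ast },
\end{equation*}
and the right-hand side is at least $\nu _{-}(1+|\bx|)$ for some $\nu _{-}>0$.
\end{proof}

\end{document}
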